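\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\mathbf{per}}
\newcommand{\dq}[1]{A/^{\mathbb{L}}\kern -2pt A{#1}A}
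\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Tj}{Tj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}

\title{Graded singularity categories and the Donovan--Wemyss conjecture for terminal flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a contraction algebra and a derived contraction algebra to every terminal threefold flop, Gorenstein or not. The derived contraction algebra recovers the base when the index is $1,2,3,4$ or $6$. For any other index $r$ it leaves exactly $\varphi(r)/2$ possibilities, which are separated by Reid's basket. For threefolds with quotient singularities, the same holds for the derived equivalence class of the ordinary contraction algebra, and a larger derived quotient recovers the base in every index. The main tool is an equivariant version of Hua and Keller's recovery theorem.
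\end{abstract}

\section{Introduction}
Donovan and Wemyss \cite{DW} associated a finite-dimensional algebra, the contraction algebra, to a smooth threefold flop, and conjectured that it determines the completed base. Booth \cite{Boo18} \cite{Boo21} enhanced it to a differential graded algebra (dga) by means of the derived quotient of Braun--Chuang--Lazarev \cite{BCL}. Using a theorem of Hua and Keller \cite{HK}, he proved that derived quotients recover isolated hypersurface singularities. The original conjecture has since been proved by Jasso--Keller--Muro \cite{JKM} and by Karmazyn--Lepri--Wemyss \cite{KLW}. For recent developments see \cite{Boo26} and \cite{BW}.

To our knowledge, all recovery theorems of this kind assume that the threefold is Gorenstein. The minimal model program, however, takes place among terminal threefolds of arbitrary index. In this paper we remove the Gorenstein assumption. The answer changes: in general one discrete invariant is lost, and we prove that nothing else is. We work over $k=\mathbb{C}$.

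\subsection{Singularity categories}
The base $R$ of a terminal flop of index $r$ is the weight zero part of a $\Z/r$-graded hypersurface $T$. Contraction algebras naturally live in the singularity category of graded $T$-modules. The Hua--Keller theorem does not apply to this category, whose zeroth Hochschild cohomology contains only the weight zero part of the Tjurina algebra, along with twisted sectors. Our first result recovers both the equation and the grading.

\begin{thma}[\ref{recov}]
Let $T$ and $T'$ be complete isolated hypersurface singularities of the same dimension, graded by $\Z/r$ and $\Z/r'$, whose canonical modules are generated in weight $1$. Suppose that their graded dg singularity categories are Morita equivalent. Then $r=r'$, and in suitable homogeneous coordinates $T$ and $T'$ have equations
$$h(z)+q(y)\qquad\text{and}\qquad h(z)+q'(y')$$
with $q,q'$ nondegenerate quadratic forms. If in addition the graded cotangent spaces are isomorphic, then $T\cong T'$ as graded algebras.
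\end{thma}

The case $r=r'=1$ is the theorem of Hua and Keller. The hypothesis on the canonical module plays the role of ampleness in the reconstruction theorem of Bondal and Orlov \cite{BO}, and like them we form a ring from the powers of the Serre functor. Lin and Zhang \cite{LZ} used a ring of this sort for projective hypersurfaces; see also \cite{BFK}. In our setting it still contains the twisted sectors. We remove them by keeping only those elements which commute with the Serre bimodule itself (\ref{canring}).

\subsection{The derived contraction algebra}
Let $X\to\spec R$ be a terminal flopping contraction. Applying Van den Bergh's construction \cite{VdB} to the index one cover yields an algebra $A$, the endomorphism ring of a reflexive $R$-module. Among the summands of this module are the $r$ reflexive powers of $\omega_R$, and we write $e$ for the corresponding idempotent. We call $A/AeA$ the contraction algebra and $\dq{e}$ the derived contraction algebra (\ref{condef}). For $r=1$ these are the algebras of Donovan--Wemyss and Booth.

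Mori's classification attaches to $R$ a class $\pm a\in(\Z/r)^\times/\{\pm1\}$, which we call its \textbf{type}. It is the class for which Reid's basket of $R$ contains $\frac1r(a,-a,1)$. There is only one type if $r\in\{1,2,3,4,6\}$, and otherwise there are $\varphi(r)/2>1$ of them.

\begin{thmb}[\ref{dermain}]
If two terminal threefold flopping contractions have Morita equivalent derived contraction algebras, then their bases have the same index. The bases are then isomorphic if and only if they have the same type. Conversely, given a flopping contraction of index $r$, every type of index $r$ is realised by a flopping contraction with a quasi-isomorphic derived contraction algebra.
\end{thmb}

No assumption is made on the terminal singularities of $X$, or on the number of flopping curves.

\subsection{Application: The Donovan--Wemyss conjecture}
In higher index, the role of smooth threefolds is played by threefolds with terminal quotient singularities, which we call orbifolds. For these we settle the analogue of the Donovan--Wemyss conjecture in every index.

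\begin{thmc}[\ref{dwmain}]
Let $X\to\spec R$ and $X'\to\spec R'$ be flopping contractions of terminal orbifolds. Then $R\cong R'$ if and only if the contraction algebras are derived equivalent and the types agree. The contraction algebra alone determines the base in index $1,2,3,4$ and $6$, and fails to do so in every other index.
\end{thmc}

As in \cite{JKM}, we pass from the algebra to the dga using a theorem of Jasso and Muro \cite{JM}. The failure is caused by an equivariant form of Kn\"orrer periodicity, and the simplest examples are pagoda flops modulo $\mu_5$ (\ref{pagoda}). It can be repaired by killing only the idempotent $e_0=\id_R$.

\begin{thmd}[\ref{fullmain}]
For a flopping contraction $X\to\spec R$ of a terminal orbifold, the quasi-isomorphism type of $\dq{e_0}$ determines $R$.
\end{thmd}

These theorems recover the base $R$. We do not prove that they recover the morphism $X\to\spec R$, and we have no corresponding result for flips.

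\subsection{Notation and conventions}
All algebras, functors and equivalences are $k$-linear. \textbf{Graded} means $\Z/r$-graded; we call this grading the \textbf{weight}, and reserve \textbf{degree} for the cohomological grading. A grading is the same thing as an action of $G:=\mu_r\subset k^\times$, with $g$ acting in weight $i$ by $g^i$. The weight shift is $M(i)_j=M_{i+j}$.

\textbf{Morita equivalence} of dgas and dg categories always means derived Morita equivalence. We write $\HOM$ and $\END$ for morphism complexes, $(-)^*$ for the degreewise $k$-linear dual, and $\add Y$ for the summands of finite sums of copies of $Y$. Hochschild cohomology is taken over $k$ unless we say otherwise.

\subsection{Structure of the paper}
Section 2 concerns graded hypersurfaces of any dimension and ends with Theorem A. In Section 3 we define the contraction algebras of a terminal flop and prove Theorem B. In Section 4 we specialise to orbifolds and prove Theorems C and D.

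\section{Graded singularity categories}
In this section we identify the Serre bimodule of a graded singularity category (\ref{serre}) and use it to extract the graded Tjurina algebra (\ref{canring}). A graded Mather--Yau theorem (\ref{my}) then gives Theorem A.

\subsection{Graded hypersurfaces}
\begin{defn}
A \textbf{graded hypersurface} of index $r$ is an isolated singularity $T=P/\sigma$, where $P=k[[x_1,\ldots,x_n]]$ is $\Z/r$-graded, the $x_i$ are homogeneous, and $0\neq\sigma\in(x_1,\ldots,x_n)^2$ is homogeneous. Put
$$\eps:=\wt\sigma,\qquad w:=\sum_i\wt x_i-\eps,\qquad \Tj:=P/(\sigma,\partial_1\sigma,\ldots,\partial_n\sigma).$$
Then $\omega_T\cong T(-w)$. Say that $T$ is \textbf{normalised} if $w=1$.
\end{defn}

Let $\cC(T)$ be the dg singularity category of graded $T$-modules, or equivalently of the skew group ring $T\rtimes G$. Its homotopy category is the stable category of graded maximal Cohen--Macaulay (MCM) modules, which is Hom-finite and Krull--Schmidt. As a model for $\cC(T)$ we use the dg category of graded matrix factorisations of $\sigma$; see \cite{BFK} and \cite{BRTV}. In this model there is a natural isomorphism $u:Y\to Y(-\eps)[2]$.

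Morphism complexes between ungraded objects are given by $\bigoplus_i\HOM(Y,Y'(i))$. The forgetful functor has an adjoint $\Ind M=\bigoplus_{g\in G}g^*M$, and for graded $Y$ one has $\Ind Y\cong\bigoplus_iY(i)$.

\begin{lem}\label{gen}
If $Y\in\cC(T)$ is nonzero, then the objects $Y(i)$ generate $\cC(T)$ as a thick subcategory.
\end{lem}
\begin{proof}
By Takahashi \cite{Tak}, thick subcategories of $D_{\mathrm{sg}}(T)$ correspond to specialisation-closed subsets of the singular locus. So every nonzero object generates $D_{\mathrm{sg}}(T)$. Applying $\Ind$, we see that $\Ind Y'$ lies in the thick subcategory generated by $\Ind Y$ for every graded $Y'$. But $Y'$ is a summand of $\Ind Y'$.
\end{proof}

Let $K$ be the graded matrix factorisation representing the residue field. Put $\cD:=\bigoplus_i\HOM(K,K(i))$. This is the usual $2$-periodic endomorphism dga of $K$, equipped with a grading. It contains the central unit $u$, of degree $2$ and weight $-\eps$. The dga $\cS:=\cD\rtimes G$ is isomorphic to $\END(\bigoplus_iK(i))$, and so is Morita equivalent to $\cC(T)$ by \ref{gen}. We need three facts about the ungraded dga $\cD$.

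\begin{thm}[\cite{Dyc}, \cite{HK}]\label{known}\hfill
\begin{enumerate}
\item $H(\cD)$ is the Clifford algebra over $k[u^{\pm1}]$ of $u$ times the quadratic part of $\sigma$. Its generators $\theta_1,\ldots,\theta_n$ have degree $1$ and are dual to the $x_i$.
\item There is an isomorphism $\cD^*\cong\cD[n]$ in the derived category of $\cD$-bimodules.
\item The action of $P$ on $\cD$ induces an isomorphism $\Tj\to HH^0(\cD)$.
\end{enumerate}
\end{thm}
\begin{proof}
The first two statements are due to Dyckerhoff; for the second see also \cite{Shk}, and note that the $k[u^{\pm1}]$-linear dual of $\cD$ is $\cD^*$. Hua and Keller prove that $HH^0(\cD)\cong\Tj$, so for the third it suffices to check that the natural map is defined and onto. The length one bimodule resolution of $k[u^{\pm1}]$ gives an exact sequence
$$HH^0_{k[u^{\pm1}]}(\cD)\to HH^0(\cD)\to HH^{1}_{k[u^{\pm1}]}(\cD).$$
By \cite{Dyc} the left term is $P/(\partial_i\sigma)$ and the right term vanishes. Finally $\sigma$ maps to zero, since $\cD$ is quasi-isomorphic over $P$ to a dg $T$-algebra.
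\end{proof}

In particular the isomorphism $\Tj\cong HH^0(\cD)$ preserves weights.

\subsection{The Serre bimodule}
The next statement is an instance of enhanced Auslander--Reiten duality; cf.\ Hanihara--Iyama \cite{HI}. We include a proof because we need the exact weight.

\begin{prop}\label{serre}
There is an isomorphism $\cD^*\cong\cD(-w)[n-2]$ in the derived category of graded $\cD$-bimodules.
\end{prop}
\begin{proof}
The space of ungraded morphisms $\cD[n-2]\to\cD^*$ is graded by weight. By \ref{known} it is free of rank one over the local ring $\Tj$, and its generators are the isomorphisms. So there is a homogeneous isomorphism. It sends $1$ to a homogeneous functional $\tau$ on $H^{n-2}(\cD)$, which kills graded commutators and does not vanish on any nonzero ideal of $H(\cD)$. We must show that $\tau$ has weight $w$.

Split the span of the $\theta_i$ into the radical $W_0$ of the quadratic form and a graded complement $W_1$. Then $H(\cD)\cong\bigwedge W_0\otimes\mathrm{Cl}(W_1)$, and $\tau$ is nonzero on the ideal $\bigwedge^{\mathrm{top}}W_0\otimes\mathrm{Cl}(W_1)$. Identify $\mathrm{Cl}(W_1)$ with $\bigwedge W_1[u^{\pm1}]$ by antisymmetrisation. Graded commutators with elements of $W_1$ act as $u$ times contractions, and these span all but the top exterior power. Hence $\tau(u^{-1}\theta_1\wedge\cdots\wedge\theta_n)\neq0$. This element has weight $\eps-\sum_i\wt x_i=-w$.
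\end{proof}

Write $\cS=\bigoplus_{g\in G}\cD\,[g]$, where $[g]$ is the group element viewed in $\cS$. This is a second grading, by the group $G$, and we call it the \textbf{sector grading}. If $L=\bigoplus_gL_g$ is a sector-graded $\cS$-bimodule, then $G$ acts by conjugation on the $\cD$-bimodule $L_1$. The functor $L\mapsto L_1$ is an exact monoidal equivalence
\begin{equation}\label{sectors}
\{\text{sector-graded }\cS\text{-bimodules}\}\xrightarrow{\ \simeq\ }\{\text{graded }\cD\text{-bimodules}\},
\end{equation}
with inverse $M\mapsto M\otimes kG$. Let $\alpha_L$ be the operator which multiplies $L_g$ by the scalar $g$. Then $\alpha:=\alpha_\cS$ is an automorphism of $\cS$.

Let $\Theta:=\cS t$ be the invertible bimodule with $ts=\alpha(s)t$, where $t$ is placed in the identity sector. Its tensor powers are $\Theta^i=\cS t^i$. Since $[g]t[g]^{-1}=g^{-1}t$, the equivalence \eqref{sectors} sends $\Theta^i$ to $\cD(i)$. It sends $\cS^*$ to $\cD^*$, so \ref{serre} has the following consequence.

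\begin{cor}\label{theta}
If $T$ is normalised, then $\cS^*$ is invertible and $\Theta\cong(\cS^*)^{-1}[n-2]$.
\end{cor}

\subsection{The canonical ring}
\begin{defn}
For $i\geq0$ and $j$ even, let $Z^j_i$ be the space of morphisms $\phi:\cS\to\Theta^i[j]$ in the derived category of $\cS$-bimodules such that
$$\id_\Theta\otimes\phi=\phi\otimes\id_\Theta:\ \Theta\to\Theta^{i+1}[j].$$
The \textbf{canonical ring} is $Z:=\bigoplus_{i\geq0}Z^0_i$, with multiplication given by the tensor product.
\end{defn}

The point is that this definition mentions neither the weight grading nor the sector grading.

\begin{prop}\label{canring}
There are isomorphisms $Z^j_i\cong HH^j(\cD)_i$, which are compatible with products and match isomorphisms with units. In particular
$$Z\cong\bigoplus_{i\geq0}\Tj_i\,t^i\subseteq\Tj[t].$$
\end{prop}
\begin{proof}
For a sector-graded bimodule $L$, the formula $t\otimes l\mapsto\alpha_L(l)\otimes t$ defines an isomorphism of bimodules $c_L:\Theta\otimes_\cS L\to L\otimes_\cS\Theta$. It is natural for sector-preserving morphisms. For $L=\Theta^i[j]$ it is the identity of $\Theta^{i+1}[j]$, because $tst^i=\alpha(s)t^{i+1}$.

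Let $L,L'$ be sector-graded. As $G$ is finite, each morphism $\phi:L\to L'$ in the derived category of $\cS$-bimodules is uniquely a sum $\sum_g\phi_g$, where $\phi_g$ comes from the sector-graded derived category and shifts sectors by $g$. Shifting sectors by $g$ rescales $\alpha$ by $g$, so naturality gives
$$c_{L'}\circ(\id_\Theta\otimes\phi_g)=g\cdot(\phi_g\otimes\id_\Theta)\circ c_L.$$
Take $L=\cS$ and $L'=\Theta^i[j]$. Since $\Theta$ is invertible, $\phi$ lies in $Z_i^j$ if and only if $\sum_g(g-1)\phi_g=0$. This says that $\phi_g=0$ for all $g\neq1$. So $Z^j_i$ is the space of sector-preserving morphisms. By \eqref{sectors} this is the space of morphisms $\cD\to\cD(i)[j]$ of graded bimodules, which is $HH^j(\cD)_i$. The remaining assertions hold because \eqref{sectors} is a monoidal equivalence, together with \ref{known}.
\end{proof}

\subsection{A recovery theorem}
The following argument is that of Mather--Yau \cite{MY} and Gaffney--Hauser \cite{GH}, with attention paid to weights.

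\begin{lem}\label{my}
Let $Q=k[[z_1,\ldots,z_c]]$ be graded, with maximal ideal $\m$. Let $h,h'\in\m^3$ be homogeneous of the same weight, with the same $\m$-primary Tjurina ideal $I$. Then some graded automorphism of $Q$ sends $h$ to $vh'$, where $v$ is a unit of weight zero.
\end{lem}
\begin{proof}
Let $s$ be a variable of weight zero and put $F:=h+s(h'-h)\in Q[[s]]$. By Nakayama's lemma, $F$ and the $\partial F/\partial z_i$ generate $IQ[[s]]$. This ideal contains $\partial_sF=h'-h$. So there is a derivation $\delta=\partial_s-\sum_i\xi_i\,\partial/\partial z_i$ with $\delta F=bF$ for some $b$. Passing to homogeneous components, we may take $\delta$ and $b$ of weight zero.

The derivation $\delta$ preserves $IQ[[s]]$, since this is the ideal generated by $F$ and all of its partial derivatives. In characteristic zero it therefore preserves the radical $\m Q[[s]]$. Define
$$\Phi(f):=\sum_{j\geq0}\frac{s^j}{j!}\,(\delta^jf)|_{s=0}.$$
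This is a graded $k[[s]]$-algebra automorphism of $Q[[s]]$ which preserves $\m Q[[s]]$ and satisfies $\Phi\delta=\partial_s\Phi$. Thus $\partial_s\Phi(F)=\Phi(b)\Phi(F)$, and so $\Phi(F)$ is $h$ times a unit of weight zero.

Let $\mathcal K_l$ be the algebraic group of pairs consisting of a weight zero unit and a graded automorphism of $Q/\m^l$. We have shown that, on the line through $h$ and $h'$ in $Q/\m^l$, the formal neighbourhood of $h$ lies in the orbit $\mathcal K_lh$. Orbits are locally closed, so $\mathcal K_lh$ contains a dense open subset of this line. By symmetry so does $\mathcal K_lh'$. Hence the set $E_l\subseteq\mathcal K_l$ of elements carrying $h$ to $h'$ is nonempty.

The images in $E_l$ of the $E_{l'}$, for $l'\geq l$, form a descending chain of cosets of closed subgroups. This chain stabilises, so $\varprojlim E_l$ is nonempty.
\end{proof}

\begin{thm}\label{recov}
Let $T,T'$ be normalised graded hypersurfaces of the same dimension, with indices $r,r'$. Suppose that $\cC(T)$ and $\cC(T')$ are Morita equivalent. Then $r=r'$ and $\eps=\eps'$, and there are graded isomorphisms
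$$T\cong k[[z,y]]/(h(z)+q(y)),\qquad T'\cong k[[z,y']]/(h(z)+q'(y'))$$
with $h\in(z)^3$ and $q,q'$ nondegenerate quadratic forms. If the cotangent spaces of $T$ and $T'$ are isomorphic as graded vector spaces, then $T\cong T'$ as graded algebras.
\end{thm}
\begin{proof}
A Morita equivalence between $\cS$ and $\cS'$ induces a monoidal triangle equivalence between their derived categories of bimodules, sending $\cS^*$ to $\cS'^*$. By \ref{theta} it sends $\Theta$ to $\Theta'$. So it induces isomorphisms $Z^j_i\cong Z'^j_i$, which respect products and invertibility.

A homogeneous unit of the local ring $\Tj$ has weight zero. By \ref{canring}, $Z^0_i$ therefore contains an isomorphism exactly when $r$ divides $i$, and so $r=r'$. Likewise $HH^2(\cD)=\Tj\cdot u$, so $Z^2_i$ contains an isomorphism exactly when $i\equiv-\eps$. Hence $\eps=\eps'$.

The isomorphism $Z\to Z'$ sends $t^r$ to $vt^r$ for some unit $v\in\Tj'_0$. Choose an $r$th root $b\in\Tj_0'$ of $v$, and rescale $Z'^0_i$ by $b^{-i}$. We obtain an isomorphism fixing $t^r$. Dividing by $t^r-1$ gives a graded isomorphism $\Tj\cong\Tj'$.

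Completing the square order by order uses only homogeneous substitutions. So we may write $\sigma=h(z)+q(y)$ and $\sigma'=h'(z')+q'(y')$ in homogeneous coordinates, with $h,h'$ of order at least three and $q,q'$ nondegenerate. The Tjurina algebras of $h$ and $h'$ are $\Tj$ and $\Tj'$, and their Tjurina ideals have no linear terms. Thus $\Tj\cong\Tj'$ lifts to a graded isomorphism $k[[z]]\cong k[[z']]$ identifying the Tjurina ideals. By \ref{my} we may assume that $h=vh'$ for a unit $v$ of weight zero. Rescaling $y'$ by a square root of $v$ gives the stated form.

If the graded cotangent spaces agree, then $y$ and $y'$ span isomorphic graded vector spaces. A nondegenerate quadratic form of weight $\eps$ consists of perfect pairings between the weights $j$ and $\eps-j$. Over $k$ it is therefore determined, up to graded isomorphism, by the underlying graded space. Hence $T\cong T'$.
\end{proof}

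\section{Terminal flops}
We now turn to threefolds. We define the derived contraction algebra of a terminal flop, show that it determines the graded singularity category of the index one cover (\ref{localise}), and show that it does not see the type (\ref{retype}).

\subsection{The index one cover}
\begin{setup}\label{flop}
A \textbf{flopping contraction} is a projective birational morphism $\pi:X\to\spec R$ which contracts no divisor and is not an isomorphism. Here $X$ is normal and $R$ is a complete local terminal threefold singularity over $k$. It follows that $X$ is terminal and $K_X=\pi^*K_R$. Let $r$ be the index of $R$, and let $T$ be its index one cover.
\end{setup}

The group $G=\mu_r$ acts freely on the punctured spectrum of $T$, with $T^G=R$. It acts faithfully on the fibre of $\omega_T$, so there is a unique way to normalise the grading so that $w=1$. With this choice, $R$ and the graded algebra $T$ determine each other.

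Let $\tilde X$ be the normalisation of $X$ in the fraction field of $T$. Then $\tilde X\to\spec T$ is a $G$-equivariant flopping contraction of Gorenstein terminal threefolds, with $\tilde X/G=X$. In particular $T$ is not factorial, and hence is singular. We use the classification of terminal singularities in the following form.

\begin{thm}[\cite{Mor}, \cite{Rei}, \cite{KSB}]\label{mori}
The cover $T$ is a graded hypersurface in four variables $x,y,z,t$ of weights $(a,-a,1,\eps)$, where $a\in(\Z/r)^\times$ and either $\eps=0$ or $(r,\eps)=(4,2)$. If $r\geq5$ then one may take $\sigma=xy-f(z,t)$, with $f$ reduced of weight zero and $f(0,t)\neq0$. Conversely, every such $f$ and every $a\in(\Z/r)^\times$ define a terminal singularity of index $r$.
\end{thm}

The \textbf{type} of $R$ is $\pm a$. Given $r$ and $\eps$, it carries the same information as the graded cotangent space of $T$. So \ref{recov} gives:

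\begin{cor}\label{terminal}
In the situation of \ref{flop}, suppose that $\cC(T)$ and $\cC(T')$ are Morita equivalent. Then $R$ and $R'$ have the same index, and $R\cong R'$ if and only if they have the same type.
\end{cor}

\subsection{The derived contraction algebra}
Van den Bergh \cite[\S3]{VdB} constructs a canonical tilting bundle on $\tilde X$. Its indecomposable summands are $\mathcal O$ and one bundle for each of the $m$ exceptional curves. Its module of sections is $T\oplus M$, where $M=M_1\oplus\cdots\oplus M_m$ is a sum of distinct indecomposable nonfree MCM modules, and its endomorphism ring is $\End_T(T\oplus M)$. As the construction is canonical, $G$ permutes the isomorphism classes of the $M_j$.

Let $N$ be the sum of one copy of each indecomposable graded summand of $\Ind M$. A graded module lies in $\add N$ exactly when its underlying module lies in $\add M$. In particular $\add N$ is stable under weight shift.

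\begin{defn}\label{condef}
Let $A$ be the algebra of weight zero endomorphisms of $\bigoplus_{i\in\Z/r}T(i)\oplus N$. Let $e\in A$ be the projection onto $\bigoplus_iT(i)$, and $e_0$ the projection onto $T$. The \textbf{contraction algebra} and the \textbf{derived contraction algebra} of $\pi$ are
$$\Lambda:=A/AeA\qquad\text{and}\qquad\Gamma:=\dq{e}.$$
\end{defn}

Recall from \cite{BCL} that $\dq{e}$ is the universal dga under $A$ in whose cohomology $e$ vanishes. One has $H^0(\Gamma)=\Lambda$, and restriction $D(\Gamma)\to D(A)$ is fully faithful.

\begin{rmk}
Taking weight zero parts identifies graded reflexive $T$-modules with reflexive $R$-modules. The $T(i)$ correspond to the reflexive powers of $\omega_R$, and $e_0$ becomes $\id_R$. This is the description of $A$ given in the introduction. Equivariant noncommutative crepant resolutions are studied by Hirano \cite{Hir}.
\end{rmk}

Put $\cE:=\END_{\cC(T)}(N)$. Booth proves the following \cite[\S4.8, \S5.1]{Boo18}: if $B$ is an Iwanaga--Gorenstein algebra with idempotent complete singularity category and $L$ is an MCM $B$-module, then the derived quotient of $\End_B(B\oplus L)$ by $\id_B$ is the nonpositive truncation of the endomorphism dga of $L$ in the dg singularity category. Taking $B=eAe\cong T\rtimes G$ gives a quasi-isomorphism
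$$\Gamma\simeq\tau_{\leq0}\cE,$$
and from now on we use the right-hand side as our model for $\Gamma$. The next argument follows \cite[\S5.3]{Boo18}, which builds on \cite{KY}.

\begin{prop}\label{localise}
Let $\per^b\Gamma\subseteq\per\,\Gamma$ be the dg subcategory of modules with finite-dimensional total cohomology. The dg quotient $\per\,\Gamma/\per^b\Gamma$ is Morita equivalent to $\cC(T)$. Consequently the Morita class of $\Gamma$ determines that of $\cC(T)$.
\end{prop}
\begin{proof}
By \ref{gen}, $\cE$ is Morita equivalent to $\cC(T)$. The element $\eta:=u^{-r}$ has weight zero, so it is a central invertible cocycle of $\cE$, and $\cE=\Gamma[\eta^{-1}]$. Hence $-\otimes_\Gamma\cE$ is a localisation whose kernel is generated by the compact object $\mathrm{cone}(\eta)$. By the localisation theorem \cite{Nee}, $\per\,\cE$ is, up to summands, the quotient of $\per\,\Gamma$ by the perfect modules $Y$ with $Y\otimes_\Gamma\cE\simeq0$.

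If $Y$ is perfect, then $H(Y)$ is bounded above and finite-dimensional in each degree. The map $Y\to Y\otimes_\Gamma\cE$ is an isomorphism on $H^j$ for $j\ll0$, and its target is periodic. So the target vanishes exactly when $Y\in\per^b\Gamma$.

For the last statement, note that $\per^b\Gamma$ is intrinsic to $\per\,\Gamma$. It consists of those $Y$ for which $\HOM(Y',Y)$ has finite-dimensional total cohomology for every perfect $Y'$.
\end{proof}

\subsection{Changing the type}
\begin{prop}\label{retype}
Let $\pi$ be a flopping contraction of index $r$, and let $a'\in(\Z/r)^\times$. There is a flopping contraction $\pi'$ of index $r$ and type $\pm a'$ with $\Gamma'\simeq\Gamma$ and $\tilde X'\cong\tilde X$.
\end{prop}
\begin{proof}
If $r\leq4$ there is only one type. So assume that $\sigma=xy-f(z,t)$ as in \ref{mori}. We recall the geometry of this hypersurface from \cite[\S5]{IW}. Its class group is generated by the ideals $(x,p)$, for $p$ a prime factor of $f$, and the only relation is that their sum is zero. To an ordered factorisation $f=f_1\cdots f_{m+1}$ into nonunits one associates the ideals
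$$I_j:=(x,f_1\cdots f_j),\qquad 1\leq j\leq m.$$
Blowing them up gives a flopping contraction whose modules $M_j$ are the $I_j$, and on which every positive combination of the $I_j$ is ample.

Take a $G$-invariant ample class on $\tilde X$, and group the primes $p$ according to their coefficients in this class. We obtain an ordered factorisation as above in which each ideal $(f_j)$ is $G$-stable. The corresponding blow-up is $\tilde X$, because a small projective model is determined by an ample class. We may choose the $f_j$ homogeneous. They then have weight zero, since $f_j(0,t)\neq0$.

Now give $x,y$ the weights $a',-a'$, leaving $z,t$ unchanged. The resulting graded ring $T'$ is the index one cover of a terminal singularity $R'$ of type $\pm a'$, by \ref{mori}. The ideals $I_j$ are still graded, so the new action of $G$ lifts to $\tilde X$. Its quotient is a flopping contraction $\pi':X'\to\spec R'$ with $\tilde X'=\tilde X$.

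For either grading we have $N=\bigoplus_{i,j}I_j(i)$. Tensoring with the matrix factorisation $(x,y)$ of $xy$ defines a dg functor $\cC(k[[z,t]]/f)\to\cC(T)$ which commutes with weight shift. After forgetting the grading it is Kn\"orrer's equivalence \cite{Kno}, so it is quasi-fully faithful. Up to weight shift, $I_j$ is the image of a rank one factorisation with entries $f_1\cdots f_j$ and $-f_{j+1}\cdots f_{m+1}$. So $\cE$ can be computed in $\cC(k[[z,t]]/f)$, and does not depend on the weights of $x$ and $y$. The same then holds for $\Gamma=\tau_{\leq0}\cE$.
\end{proof}

\begin{thm}\label{dermain}
Let $\pi,\pi'$ be flopping contractions whose derived contraction algebras are Morita equivalent. Then $R$ and $R'$ have the same index $r$, and $R\cong R'$ if and only if they have the same type. For fixed $\pi$, the number of isomorphism classes of such $R'$ is $1$ if $r\leq2$, and $\varphi(r)/2$ otherwise. Each of them occurs with $\Gamma'\simeq\Gamma$.
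\end{thm}
\begin{proof}
The first assertion follows from \ref{localise} and \ref{terminal}. It shows that there is at most one $R'$ of each type. By \ref{retype} there is at least one.
\end{proof}

\begin{ex}\label{pagoda}
Let $f=(t-z^r)(t+z^r)$. Then $\tilde X$ is Reid's pagoda, which is smooth and has contraction algebra $k[z]/z^r$. The threefold $X$ has one flopping curve and two singular points, both of the form $\frac1r(a,-a,1)$. Here $\Lambda\cong(k[z]/z^r)\rtimes G$ is the path algebra of the oriented $r$-cycle modulo paths of length $r$. For $r=5$, the choices $a=1$ and $a=2$ give nonisomorphic bases with the same $\Lambda$ and the same $\Gamma$.
\end{ex}

\section{Flops of orbifolds}
In this section we assume that $X$ has only quotient singularities. Since $\tilde X\to X$ is locally the index one cover, this means that $\tilde X$ is regular. We will show that $\Lambda$ already determines $\cC(T)$. Write $\cC:=\cC(T)$, and $\Hom_\cC$ for morphisms in its homotopy category.

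\subsection{Cluster tilting}
An object $Y$ of a Hom-finite triangulated category is \textbf{cluster tilting} if $\add Y$ is the kernel of both $\Hom(Y,-[1])$ and $\Hom(-,Y[1])$. It is \textbf{$2\Z$-cluster tilting} if moreover $\add Y=\add Y[2]$.

\begin{defn}
Call a basic object $Y\in\cC$ \textbf{admissible} if $\add Y$ is stable under weight shift and the underlying object of $Y$ is cluster tilting in $D_{\mathrm{sg}}(T)$.
\end{defn}

\begin{lem}\label{ct}
The object $N$ is admissible. Every admissible object is $2\Z$-cluster tilting.
\end{lem}
\begin{proof}
As $\tilde X$ is regular, $\End_T(T\oplus M)$ is a noncommutative crepant resolution \cite{VdB}. Hence $M$ is cluster tilting \cite{Iya}, which is the first claim.

An admissible $Y$ is clearly rigid. If $\Hom_\cC(Y,Y'[1])=0$, then shift stability gives the same vanishing in $D_{\mathrm{sg}}(T)$. So $Y'\in\add Y$ after forgetting the grading. Therefore $\Ind Y'$, and with it $Y'$, lies in $\add\Ind Y=\add Y$. The other orthogonal is handled in the same way. Finally $[2]\cong(\eps)$ preserves $\add Y$.
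\end{proof}

By \ref{serre}, the Serre functor of $\cC$ is $(-1)[2]\cong(\eps-1)$. So $\Lambda=\End_\cC(N)$ is self-injective, and its Nakayama functor is induced by the weight shift $(\eps-1)$. Note that $\eps-1$ generates $\Z/r$, by \ref{mori}.

\begin{lem}\label{block}
If $\Lambda$ has a simple block, then $r=1$, $\Lambda=k$, and $R$ is the ordinary double point.
\end{lem}
\begin{proof}
The algebra $\Lambda$ is Morita equivalent, in the classical sense, to $\underline{\End}_T(N)\rtimes G$. A simple projective module over the latter restricts to a semisimple projective module over $\underline{\End}_T(N)$. So the self-injective algebra $\underline{\End}_T(M)$ has a simple block. It has only one block, since two blocks would give orthogonal thick subcategories of $D_{\mathrm{sg}}(T)$, contradicting \cite{Tak}. Thus $\underline{\End}_T(M)=k$, and $\tilde X\to\spec T$ is the Atiyah flop \cite{DW}.

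In particular the quadratic part of $\sigma$ is nondegenerate. So the multiset $\{a,-a,1,\eps\}$ is stable under $j\mapsto\eps-j$, which forces $\eps=0$ and $r\leq2$. If $r=2$, then the generator of $G$ preserves $\sigma$ and has determinant $-1$. It therefore exchanges the two rulings of the quadric, and so does not fix the class of $M$. This is a contradiction.
\end{proof}

We use the derived Auslander--Iyama correspondence in the following form.

\begin{thm}[\cite{JM}, Theorem A]\label{jm}
Let $\cE$ be a dga such that $H^0(\cE)$ is finite-dimensional and basic, and $\cE$ is a $2\Z$-cluster tilting object of $\per\,\cE$. Then $H^{-2}(\cE)$ is an invertible $H^0(\cE)$-bimodule, stably isomorphic to the fourth syzygy of the diagonal bimodule. The pair $(H^0(\cE),H^{-2}(\cE))$ determines $\cE$ up to quasi-isomorphism.
\end{thm}

If $H^0(\cE)$ has no simple block, then an invertible bimodule has no projective summand, and so is determined by its stable class. In this case $H^0(\cE)$ alone determines $\cE$.

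\subsection{Tilting complexes}
For $r=1$ the next result is due to Dugas and August; see \cite{Aug}. Their arguments use mutation, whereas ours lifts tilting complexes to the derived contraction algebra.

\begin{prop}\label{tilt}
A basic algebra is derived equivalent to $\Lambda$ if and only if it is isomorphic to $\End_\cC(Y)$ for some admissible object $Y$.
\end{prop}
\begin{proof}
Identify $\per\,\Lambda$ with the homotopy category $\mathcal H$ of bounded complexes over $\add N$. A \textbf{lift} of such a complex $U$ is a twisted complex $\tilde U$ with the same terms and with structure maps $d_l:U^p\to U^{p+l}$ of degree $1-l$, for $l\geq1$, where $d_1$ represents the differential of $U$. We may view $\tilde U$ either as a perfect $\Gamma$-module or as an object of $\cC$.

Given two lifts, the filtration by position yields a spectral sequence converging to $\Hom_\cC(\tilde U,\tilde V[p+q])$. Since $N$ is rigid and $[2]\cong(\eps)$, it has
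$$E_2^{p,2j}=\Hom_{\mathcal H}(U,V(j\eps)[p]),\qquad E_2^{p,2j+1}=0.$$
The corresponding spectral sequence over $\Gamma$ consists of the rows with $q\leq0$. Suppose that
\begin{equation}\label{van}
\Hom_{\mathcal H}(U,V(i)[p])=0\quad\text{for all }i\text{ and all }p\neq0.
\end{equation}
Then $\Hom_\cC(\tilde U,\tilde V[1])=0$, and the natural maps
\begin{equation}\label{homs}
\Hom_{\mathcal H}(U,V)\longleftarrow\Hom_\Gamma(\tilde U,\tilde V)\longrightarrow\Hom_\cC(\tilde U,\tilde V)
\end{equation}
are bijections. They are compatible with composition.

Let $Y$ be admissible. As $N$ is cluster tilting, $Y$ is the cone of a map in $\add N$. In other words $Y=\tilde U$ for a two-term complex $U$. The spectral sequence for $(U,U(i))$ is supported where $|p|\leq1$ and $q$ is even, so it degenerates. Its limit vanishes in odd degrees, so \eqref{van} holds with $V=U$. By \eqref{homs} we get $\End_{\mathcal H}(U)\cong\End_\cC(Y)$.

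A basic two-term presilting complex has at most as many summands as $\Lambda$, and generates when equality holds \cite[\S3]{AIR}. So $Y$ has at most as many summands as $N$. We have only used that $N$ is admissible, so by symmetry the numbers are equal. Hence $U$ is a tilting complex, and $\End_\cC(Y)$ is derived equivalent to $\Lambda$.

Conversely, let $U$ be a basic tilting complex over $\Lambda$. Over a self-injective algebra, $\add U$ is stable under the Nakayama functor \cite{AR} \cite[Theorem A.4]{Aih}. It is therefore stable under weight shift, and \eqref{van} holds for any two objects of $\add U$.

We claim that each $V\in\add U$ has a lift. The maps $d_1$ and $d_2$ exist because $V$ is a complex. Given $d_1,\ldots,d_{l-1}$ with $l\geq3$, the cocycle $\sum_{i+j=l}d_id_j$ defines a class in the group $E_2^{l,2-l}$ for the pair $(V,V)$. This group vanishes. So after altering $d_{l-1}$ by a cocycle the sum becomes a coboundary, and we can choose $d_l$. The process stops because $V$ is bounded.

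Lift each indecomposable summand of $U$, and let $Y\in\cC$ be the sum of the lifts. By \eqref{homs}, lifting gives an equivalence $\add U\simeq\add Y$ which respects the action of weight shift on isomorphism classes. So $\End_\cC(Y)\cong\End_{\mathcal H}(U)$, the category $\add Y$ is stable under weight shift, and the underlying object of $Y$ is rigid.

It remains to count summands. The weight shift acts on $K_0(\mathcal H)$, permuting both the basis given by $N$ and the basis given by $U$. A finite $\Z/r$-set is determined by its permutation character. So the summands of $N$ and of $Y$ form isomorphic $\Z/r$-sets. By Clifford theory for a cyclic group, an orbit of $c$ indecomposable graded modules corresponds to a $G$-orbit of $r/c$ indecomposable ungraded modules. Hence the underlying object of $Y$, like that of $N$, has exactly $m$ nonisomorphic indecomposable summands. In the $2$-Calabi--Yau category $D_{\mathrm{sg}}(T)$, a rigid object with as many summands as a cluster tilting object is itself cluster tilting \cite{ZZ}. Thus $Y$ is admissible.
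\end{proof}

\subsection{The Donovan--Wemyss conjecture}
\begin{thm}\label{dwmain}
Let $X\to\spec R$ and $X'\to\spec R'$ be flopping contractions of terminal orbifolds.
\begin{enumerate}
\item If $R\cong R'$, then $\Lambda$ and $\Lambda'$ are derived equivalent.
\item If $\Lambda$ and $\Lambda'$ are derived equivalent, then $R$ and $R'$ have the same index $r$, and $R\cong R'$ if and only if they have the same type. In particular $R\cong R'$ whenever $r\in\{1,2,3,4,6\}$.
\item For every other $r$ there are such contractions of index $r$ with $\Lambda\cong\Lambda'$ and $R\not\cong R'$.
\end{enumerate}
\end{thm}
\begin{proof}
If $R\cong R'$ then $T\cong T'$ as graded algebras. So $N'$ is an admissible object of $\cC(T)$, and the first statement follows from \ref{tilt}.

Suppose that $\Lambda$ and $\Lambda'$ are derived equivalent. If one of them has a simple block then so does the other, and both bases are ordinary double points by \ref{block}. Otherwise, \ref{tilt} provides an admissible $Y\in\cC(T)$ with endomorphism algebra $\Lambda'$. By \ref{gen}, the dgas $\END_{\cC(T)}(Y)$ and $\END_{\cC(T')}(N')$ are Morita equivalent to $\cC(T)$ and $\cC(T')$. Both satisfy the hypotheses of \ref{jm}, by \ref{ct}, and both have zeroth cohomology $\Lambda'$. So they are quasi-isomorphic, and the second statement follows from \ref{terminal}.

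For the third statement, take two different types in \ref{pagoda}.
\end{proof}

\subsection{Recovering the type}
Finally we show that the missing invariant is carried by the summands $T(i)$ with $i\neq0$. Put $\Gamma_0:=\dq{e_0}$.

\begin{thm}\label{fullmain}
Let $X\to\spec R$ and $X'\to\spec R'$ be flopping contractions of terminal orbifolds. If $\Gamma_0$ and $\Gamma_0'$ are quasi-isomorphic, then $R\cong R'$.
\end{thm}
\begin{proof}
By \ref{dermain} it is enough to recover $\Gamma$ and the type from $\Gamma_0$. The simple modules over $H^0(\Gamma_0)=A/Ae_0A$ are indexed by the indecomposable summands of $N$, together with $T(1),\ldots,T(r-1)$. Their Ext groups over $\Gamma_0$ and over $A$ agree.

An $A$-module is the same thing as a graded module over the noncommutative crepant resolution $\End_T(T\oplus N)$. Since $\omega_T\cong T(-1)$, Calabi--Yau duality \cite{IR} for simple modules reads
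$$\Ext^3_A(S,S')^*\cong\Hom_A(S',S(-1)).$$
Draw an arrow $S\to S'$ whenever $\Ext^3_{\Gamma_0}(S,S')\neq0$, that is, whenever $S'\cong S(-1)$. The summands of $N$ lie on oriented cycles, because the weight shift permutes them. The remaining vertices form the path
$$T(r-1)\to\cdots\to T(2)\to T(1).$$
So $\Gamma_0$ determines $r$, and for each $i\neq0$ it determines the idempotent $e_i$ of $T(i)$ up to conjugacy. By the universal property, the derived quotient of $\Gamma_0$ by $\bar e:=e_1+\cdots+e_{r-1}$ is $\Gamma$.

For the type we may assume that $r\geq3$. Let $\m$ be the maximal ideal of $T$, and consider the corner algebra $\bar eH^0(\Gamma_0)\bar e$. Its space of morphisms from $T(i)$ to $T(j)$ is $T_{j-i}/\m_j\m_{-i}$. The square of its radical is spanned by the products $\m_{j-l}\m_{l-i}$ with $l\neq0$. So the number of arrows from $T(i)$ to $T(j)$ in its quiver is $\dim(\m/\m^2)_{j-i}$. As $r\geq3$, every element of $\Z/r$ is a difference of two nonzero elements. We have therefore recovered the graded cotangent space of $T$, and with it the type.
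\end{proof}

\end{document}
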